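\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\TTT}{\mathcal{T}}
\newcommand{\MMM}{\mathcal{M}}
\newcommand{\WWW}{\mathcal{W}}
\newcommand{\ZZZ}{\mathcal{Z}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\MF}{\mathcal{MF}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sys}{sys}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill$\square$\par\medskip}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{Volume and the virtual endomorphism of a Thurston map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

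\begin{abstract}
A branched cover $f:(S^2,A)\to(S^2,B)$ induces a virtual homomorphism $\phi_f$ of pure mapping class groups and a pullback map $\sigma_f$ of Teichm\"uller spaces. Koch, Pilgrim, and Selinger proved that if $\#A=\#B\ge4$ and $f$ has potentially hyperbolic orbifold, then the kernel of $\phi_f$ contains a pseudo-Anosov element and every nonempty fiber of $\sigma_f$ accumulates on the whole Thurston boundary. We give a short proof which compares a volume with an Euler characteristic. It uses no rigidity theorem for mapping class groups, and it is the same for every number of marked points.
\end{abstract}

\tableofcontents

\section{Introduction}

A Thurston map is a branched self-cover of the sphere whose critical orbits are finite. Thurston's theorem \cite{DH} decides whether such a map is equivalent to a rational function by iterating a pullback map on Teichm\"uller space. This map has an algebraic companion, obtained by lifting mapping classes, which Bartholdi and Nekrashevych used to solve the twisted rabbit problem \cite{BN}. Koch, Pilgrim, and Selinger \cite{KPS} studied how the two are related. Among their main results is the theorem that lifting almost always has a large kernel, so that the fibers of the pullback map accumulate everywhere at infinity. This note gives a simpler proof of that theorem. The other results of \cite{KPS} are neither used nor treated here.

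\head{Fundamental invariants.}
For a finite set $P\subset S^2$, let $G_P$ be the pure mapping class group of $(S^2,P)$, let $\TTT_P$ be its Teichm\"uller space, and let $\MMM_P=\TTT_P/G_P$ be its moduli space. A branched cover $f:(S^2,A)\to(S^2,B)$ is \emph{admissible} if $B$ contains $f(A)$ and all critical values. It then induces
\begin{enumerate}
\item a homomorphism $\phi_f:H_f\to G_A$ on a finite-index subgroup $H_f<G_B$, by lifting homeomorphisms;
\item a holomorphic map $\sigma_f:\TTT_B\to\TTT_A$, by lifting complex structures.
\end{enumerate}
We call $f$ \emph{exceptional} if $\#A=\#B=4$, all critical points are simple, and $A$ is the set of noncritical points in $f^{-1}(B)$. The flexible Latt\`es maps are examples.

\head{Main results.}
Suppose that $\#B\ge4$, that $\#A\le\#B$, and that $f$ is not exceptional. We prove the following.
\begin{itemize}
\item The kernel of $\phi_f$ contains a pseudo-Anosov element (Theorem \ref{thm:noninjective}).
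\item Every nonempty fiber of $\sigma_f$ accumulates at every point of the Thurston boundary (Theorem \ref{thm:dense}).
\end{itemize}
These statements contain Theorems 6.3 and 6.4 of \cite{KPS} (Corollary \ref{cor:kps}), and both fail for every exceptional cover.

Here is why the kernel is nontrivial. If $\phi_f$ were injective, $\sigma_f$ would induce a surjection
\[
\WWW=\TTT_B/H_f\longrightarrow\ZZZ=\TTT_A/\phi_f(H_f)
\]
between two covers of the same moduli space. Moduli space has finite volume and $\sigma_f$ strictly decreases volume, so $\ZZZ$ has fewer sheets than $\WWW$. But $\WWW$ and $\ZZZ$ are homotopy equivalent and moduli space has nonzero Euler characteristic, so they have the same number of sheets.

\head{Earlier work.}
The proof in \cite{KPS}, the only earlier one we know, has two cases. For five or more points it rests on the rigidity theorem of Bell and Margalit \cite{BM}, by which an injection of a finite-index subgroup into the mapping class group is a conjugation. For four points it uses Selinger's extension of $\sigma_f$ to the Weil--Petersson completion \cite{Sel} and the Riemann--Hurwitz formula. Theorems of Ivanov \cite{Iva} then supply the pseudo-Anosov element. We use none of the results of \cite{BM,Sel,Iva}.

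The idea of comparing the Euler characteristics of $\WWW$ and $\ZZZ$ comes from the four-point argument in \cite{KPS}, where it is credited to A.~Edmonds. What is new here is to replace Riemann--Hurwitz by a volume inequality, which holds in every dimension. A related inequality between the degrees of the two projections of a Hurwitz correspondence was proved by Ramadas \cite{Ram} using intersection theory; hers is strict when some marked point is critical.

The individual steps also have precedents. Finiteness of the volume is a special case of a theorem of Masur and Veech \cite{Mas,Vee}; our direct proof uses an estimate patterned on \cite{BP}. The analysis of equality in Lemma \ref{lem:contract} follows Douady and Hubbard \cite{DH}. Lemma \ref{lem:onto} is a variant of the surjectivity statement in \cite[Theorem 4.1]{KPS}. The properties of normal subgroups in \S\S\ref{ss:pa}--\ref{ss:dense} are known \cite{Iva,MP}; we derive both from one limit formula for Dehn twists.

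\head{Conventions and notation.}
Branched covers and homeomorphisms preserve orientation, $f$ has degree $d\ge2$, and marked sets have at least three points. A simple closed curve in $S^2\setminus P$ is \emph{nontrivial} if each side of it contains at least two points of $P$. The set of isotopy classes of nontrivial curves is $\SSS_P$, and $T_\gamma$ is the Dehn twist about $\gamma$. We write $\Leb$ for Lebesgue measure on $\C^m$.

\section{Pullback invariants}

This section recalls standard material; see \cite{DH,FM,Koc}.

\head{Moduli space.}
Let $n=\#P$. Ordering $P$ and placing its first three points at $0,1,\infty$ identifies $\MMM_P$ with
\[
\MMM_n=\{z\in(\C\setminus\{0,1\})^{n-3}: z_j\ne z_k\text{ for }j\ne k\}.
\]
The map $\TTT_P\to\MMM_P$ is a universal cover with deck group $G_P$. Forgetting the last coordinate makes $\MMM_{n+1}$ a fiber bundle over $\MMM_n$ whose fiber is a sphere with $n$ punctures. By induction, $\MMM_n$ is aspherical, has the homotopy type of a finite complex, and satisfies
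\begin{equation}\label{eq:chi}
\chi(\MMM_n)=(-1)^{n-3}(n-3)!\neq0.
\end{equation}

\head{The virtual homomorphism.}
Consider admissible covers $(S^2,A)\to(S^2,B)$ of degree $d$, up to precomposition by homeomorphisms fixing $A$ pointwise. There are finitely many classes, since a class is determined by its monodromy and the positions of the points of $A$ in the fibers. Isotopies relative to $B$ lift, so $G_B$ acts on these classes by postcomposition. Let $H_f$ be the stabilizer of the class of $f$; it has finite index.

Thus $[h]\in H_f$ means that $h\circ f=f\circ\tilde h$ for some homeomorphism $\tilde h$ fixing $A$ pointwise. This $\tilde h$ is unique: a deck transformation of $f$ is M\"obius in a lifted complex structure, so it is the identity if it fixes $A$. We set $\phi_f([h])=[\tilde h]$.

\head{The pullback map.}
Represent $\tau\in\TTT_B$ by a homeomorphism $\varphi:S^2\to\IP^1$. By uniformization there is a homeomorphism $\psi:S^2\to\IP^1$ for which $F=\varphi\circ f\circ\psi^{-1}$ is rational, and $\sigma_f(\tau)$ is the class of $\psi$. We normalize $\varphi(B)$ and $\psi(A)$ as above. The map $\sigma_f$ is holomorphic. Since $\varphi\circ h^{-1}\circ f=F\circ\psi\circ\tilde h^{-1}$, we have
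\begin{equation}\label{eq:equiv}
\sigma_f(h\cdot\tau)=\phi_f(h)\cdot\sigma_f(\tau)\qquad(h\in H_f).
\end{equation}

\head{The coderivative.}
For $z\in\MMM_n$, let $Q(z)$ be the space of meromorphic quadratic differentials $q=q(w)\,dw^2$ on $\IP^1$ whose poles are simple and lie in $\{0,1,\infty,z_1,\dots,z_{n-3}\}$. Give it the norm $\|q\|=\int|q|$. The residues of $q(w)$ at the $z_j$ identify $Q(z)$ with $\C^{n-3}$, and $q\mapsto\sum_j\Res_{z_j}(q)\,dz_j$ identifies it with the cotangent space at $z$. Up to a universal constant, this is the usual pairing $\int\mu q$ with Beltrami differentials $\mu$.

The derivative of $\sigma_f$ is induced by $\mu\mapsto F^*\mu$. Its transpose is therefore the pushforward
\begin{equation}\label{eq:push}
F_*q=g_1^*q+\dots+g_d^*q,
\end{equation}
where the $g_j$ are the local inverse branches of $F$; see \cite[\S3]{DH}, or \cite[\S3]{Fil} for the nondynamical setting. The triangle inequality gives $\|F_*q\|\le\|q\|$.

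\section{When $\sigma_f$ decreases volume}

Let $K(z)\subset\C^{n-3}$ be the closed unit ball of $Q(z)$, written in residue coordinates. Define a volume form on $\MMM_n$ by
\[
\Omega=v(z)\,d\!\Leb(z),\qquad v(z)=\Leb K(z).
\]
The density $v$ is positive and continuous. We also write $\Omega$ for its lift to any cover of $\MMM_n$.

\begin{lemma}\label{lem:finite}
The volume $V_n=\int_{\MMM_n}\Omega$ is finite.
\end{lemma}

\pf We use induction, starting from the point $\MMM_3$, for which $V_3=1$. Fix $z\in\MMM_n$, put $E=\{0,1,z_1,\dots,z_{n-3}\}$, and let $x\in\C\setminus E$. Choose $a\in E$ nearest to $x$, and set
\[
r=|x-a|,\qquad L=\min_{b\in E\setminus\{a\}}\left|\log\frac{|x-a|}{|b-a|}\right|.
\]
We claim that the residue $c$ at $x$ of any $q\in Q(z,x)$ with $\|q\|\le1$ satisfies
\begin{equation}\label{eq:residue}
|c|\le\rho(x):=\frac1{2\pi r\max(1,L)}.
\end{equation}

For $0<t<r$, the residue theorem gives $\int_{|w-x|=t}|q(w)|\,|dw|\ge2\pi|c|$. Integrating in $t$ yields $1\ge2\pi r|c|$. If $L>0$, consider also
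\[
I(t)=\frac1{2\pi i}\oint_{|w-a|=t}(w-a)\,q(w)\,dw.
\]
The only possible pole in the annulus $re^{-L}<|w-a|<re^L$ is $x$. So $I$ is a constant $I_-$ on $(re^{-L},r)$ and a constant $I_+$ on $(r,re^L)$, with $I_+-I_-=(x-a)c$. Integrating $\int_{|w-a|=t}|q(w)|\,|dw|\ge2\pi|I(t)|/t$ over these two intervals yields
\[
1\ge2\pi L\,(|I_-|+|I_+|)\ge2\pi Lr|c|.
\]
This proves (\ref{eq:residue}).

Two points of $K(z,x)$ with the same residue at $x$ differ by an element of $2K(z)$. Slicing $K(z,x)$ according to this residue, we obtain
\[
v(z,x)\le4^{n-3}\,v(z)\cdot\pi\rho(x)^2.
\]
Now $\rho(x)^2$ is one of the terms of the sum
\[
\sum_{a,b\in E,\ a\ne b}\ \frac1{4\pi^2|x-a|^2\max\bigl(1,\log^2|\frac{x-a}{b-a}|\bigr)}.
\]
Each term has integral $\frac1{2\pi}\int_\R ds/\max(1,s^2)=2/\pi$ over $x\in\C$, independently of $z$. Hence $V_{n+1}\le4^{n-3}\cdot2(n-1)(n-2)\,V_n$. \qed

\begin{lemma}\label{lem:contract}
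If $\#A=\#B=n\ge4$ and $f$ is not exceptional, then $\sigma_f^*\Omega<\Omega$ at every point of $\TTT_B$.
\end{lemma}

\pf Let $K$ and $K'$ be the unit balls of the cotangent spaces at $\tau$ and $\sigma_f(\tau)$. By (\ref{eq:push}), the density of $\sigma_f^*\Omega$ at $\tau$ is
\[
|\det D\sigma_f|^2\Leb K'=\Leb(F_*K'),
\]
and $F_*K'$ is a compact subset of the convex body $K$. It therefore suffices to show that $F_*K'\ne K$.

Choose $q\in K$ of norm $1$ with a pole at every point of $\varphi(B)$. This is possible because any four points are the poles of some differential. Suppose $q=F_*q'$ with $q'\in K'$. Then equality holds in the triangle inequality for the sum (\ref{eq:push}). So, locally, each meromorphic function $g_j^*q'/q$ is real and nonnegative, hence constant. By analytic continuation, $q'$ is a nonzero multiple of $F^*q$.

The differential $F^*q$ has a pole at every noncritical preimage of $\varphi(B)$. Hence all noncritical points of $f^{-1}(B)$ lie in $A$. Let $s\le n$ be their number, and let $k_1,k_2,\dots$ be the local degrees at the critical points. Counting preimages of $B$ gives
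\[
nd=s+\sum k_j\le n+2\sum(k_j-1)=n+4(d-1),
\]
that is, $(n-4)(d-1)\le0$. Thus $n=4$ and equality holds, so $s=4$ and every $k_j$ equals $2$. This says that $f$ is exceptional, a contradiction. \qed

\section{Noninjectivity of the virtual homomorphism}

\begin{thm}\label{thm:noninjective}
Let $f:(S^2,A)\to(S^2,B)$ be an admissible cover with $\#B\ge4$ and $\#A\le\#B$. If $f$ is not exceptional, then $\phi_f$ is not injective, and its kernel contains a pseudo-Anosov element.
\end{thm}

\begin{thm}\label{thm:dense}
Under the same hypotheses, the closure of every nonempty fiber of $\sigma_f$ in the Thurston compactification of $\TTT_B$ contains the whole Thurston boundary.
\end{thm}

We first recover the statements of \cite{KPS}. For a Thurston map $g:(S^2,P)\to(S^2,P)$, let $\nu_g$ be the smallest function $\nu:S^2\to\{1,2,\dots,\infty\}$, equal to $1$ off $P$, such that $\nu(y)\deg(g,y)$ divides $\nu(g(y))$ for all $y$. The orbifold of $g$ is \emph{hyperbolic} if $\sum_{x\in P}(1-1/\nu_g(x))>2$. An admissible cover has \emph{potentially hyperbolic orbifold} if pre- and postcomposing it with homeomorphisms that identify $A$ and $B$ with one set $P$ can produce such a Thurston map.

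\begin{cor}[{\cite[Theorems 6.3 and 6.4]{KPS}}]\label{cor:kps}
Let $f$ be an admissible cover with $\#A=\#B$ and potentially hyperbolic orbifold. If $\#B\ge4$, then $\ker\phi_f$ contains a pseudo-Anosov element. In all cases, the closure of each nonempty fiber of $\sigma_f$ contains the Thurston boundary of $\TTT_B$.
\end{cor}

\pf For $\#B=3$ the boundary is empty. It remains to check that $f$ is not exceptional. If it were, every Thurston map $g$ obtained from it would be exceptional too. The function $\nu$ equal to $2$ on $P$ and $1$ elsewhere would then satisfy $\nu(y)\deg(g,y)=\nu(g(y))$ for all $y$. So $\nu_g\le2$ on the four points of $P$, and the orbifold would not be hyperbolic. \qed

\subsection{The kernel is nontrivial}

Put $\WWW=\TTT_B/H_f$ and $\ZZZ=\TTT_A/\phi_f(H_f)$. These are connected covers of $\MMM_B$ and $\MMM_A$, and the first is finite. By (\ref{eq:equiv}), $\sigma_f$ descends to a holomorphic map $\bar\sigma:\WWW\to\ZZZ$.

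We use two classical facts. First, let $\sys$ denote the length of the shortest simple closed hyperbolic geodesic on the punctured sphere. For $\#P\ge4$ this is a positive continuous function on $\MMM_P$, and each set $\{\sys\ge\varepsilon\}$ with $\varepsilon>0$ is compact (Mumford's criterion; see \cite{Ber}). Second, if a holomorphic map between connected complex manifolds has finite fibers, then the dimension of the source is at most that of the target, and the map is open when the dimensions agree \cite{GR}.

\begin{lemma}\label{lem:onto}
Suppose $\#B\ge4$, $\#A\le\#B$, and $\phi_f$ is injective. Then $\#A=\#B$ and $\bar\sigma$ is surjective.
\end{lemma}

\pf Let $\gamma\in\SSS_B$. The nontrivial mapping class $T_\gamma^{d!}$ lifts to a product of powers of twists about the components of $f^{-1}(\gamma)$, and this lift fixes $A$. Since $\phi_f$ is injective, some component must be nontrivial in $S^2\setminus A$.

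Take $\gamma$ to be a shortest simple closed geodesic for $\tau$. That component has length at most $d\,\sys(\tau)$ in the hyperbolic metric of the complement of $f^{-1}(B)$. By the Schwarz lemma, it is no longer in the hyperbolic metric of the complement of $A$. Hence
\[
\sys(\sigma_f(\tau))\le d\,\sys(\tau).
\]
Since $\WWW\to\MMM_B$ is finite, Mumford's criterion shows that $\bar\sigma$ is proper.

A fiber of $\bar\sigma$ is thus a compact analytic set. By the maximum principle, the coordinates $z_j$ of $\MMM_B$ take finitely many values on it, so it is finite. Therefore $\#A=\#B$ and $\bar\sigma$ is open. Being proper, $\bar\sigma$ is also closed, so its image is all of $\ZZZ$. \qed

\begin{prop}\label{prop:kernel}
Under the hypotheses of Theorem \ref{thm:noninjective}, $\ker\phi_f\neq1$.
\end{prop}

\pf Suppose $\phi_f$ is injective. By Lemma \ref{lem:onto}, $\WWW$ and $\ZZZ$ are covers of the same space $\MMM_n$, of degrees $k<\infty$ and $k'\le\infty$ say, and $\bar\sigma$ is onto. The change of variables formula and Lemmas \ref{lem:finite} and \ref{lem:contract} give
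\[
k'V_n=\vol\ZZZ\le\int_\WWW\bar\sigma^*\Omega<\int_\WWW\Omega=kV_n<\infty,
\]
so $k'<k$. On the other hand, $\WWW$ and $\ZZZ$ are aspherical, with isomorphic fundamental groups $H_f$ and $\phi_f(H_f)$. They are therefore homotopy equivalent, and
\[
k\,\chi(\MMM_n)=\chi(\WWW)=\chi(\ZZZ)=k'\chi(\MMM_n).
\]
By (\ref{eq:chi}), $k=k'$. This is a contradiction. \qed

\subsection{End of the proof of Theorem \ref{thm:noninjective}}\label{ss:pa}

From now on we use only that $N=\ker\phi_f$ is a nontrivial normal subgroup of the finite-index subgroup $H_f$. Write $i(\cdot,\cdot)$ for geometric intersection number. Two curves \emph{fill} if every curve in $\SSS_B$ intersects one of them. We need the following textbook facts \cite{FM,FLP}.
\begin{enumerate}
\item[(a)] Every nontrivial element of $G_B$ moves some curve in $\SSS_B$, and every curve belongs to a filling pair.
\item[(b)] For $\alpha,\gamma,\delta\in\SSS_B$ and every integer $k$,
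\[
\bigl|\,i(T_\alpha^k\gamma,\delta)-|k|\,i(\alpha,\gamma)\,i(\alpha,\delta)\bigr|\le i(\gamma,\delta).
\]
\item[(c)] If $\alpha$ and $\beta$ fill, then $T_\alpha^kT_\beta^{-k}$ is pseudo-Anosov for $k\ge1$ (Thurston's construction).
\item[(d)] The space $\MF$ of measured foliations, with $0$ included, is the closure of the weighted curves $t\,i(\gamma,\cdot)$ in $\R^{\SSS_B}$. Its projectivization is compact and is the Thurston boundary. Intersection number and hyperbolic length $\ell_\tau$ extend continuously and homogeneously to $\MF$ (for length see also \cite{Ker}). No nonzero element of $\MF$ has zero intersection with both curves of a filling pair.
\end{enumerate}

Applying (b) twice gives, for any curves $\alpha,\beta,\gamma$,
\begin{equation}\label{eq:limit}
k^{-2}\,T_\alpha^kT_\beta^{-k}\gamma\longrightarrow i(\alpha,\beta)\,i(\beta,\gamma)\,\alpha\quad\text{in $\MF$ as }k\to\infty.
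\end{equation}
Let $k$ run through the positive multiples of $[G_B:H_f]!$, so that all $k$th powers lie in $H_f$. For $g\in N$ and $\beta=g\alpha$, normality gives
\begin{equation}\label{eq:uk}
u_k:=T_\alpha^kT_\beta^{-k}=(T_\alpha^k\,g\,T_\alpha^{-k})\,g^{-1}\in N.
\end{equation}
Moreover, if $\beta\ne\alpha$ then $i(\alpha,\beta)>0$. Indeed, $g$ is pure, so $\alpha$ and $\beta$ induce the same partition of $B$, and disjoint curves inducing the same partition are isotopic.

By Proposition \ref{prop:kernel} and (a), we can choose $g\in N$ and $\alpha$ with $\beta=g\alpha\ne\alpha$. Choose $\gamma$ so that $\alpha$ and $\gamma$ fill. By (b), after applying a high power of $T_\alpha$ to $\gamma$ we also have $i(\beta,\gamma)>0$. By (\ref{eq:limit}), $u_k\gamma$ converges projectively to $\alpha$.

It follows that $\gamma$ and $u_k\gamma$ fill for large $k$. Otherwise, curves disjoint from both would subconverge projectively to a nonzero foliation having zero intersection with $\gamma$ and $\alpha$, contrary to (d). So there is $u\in N$ such that $\gamma$ and $u\gamma$ fill. The element $T_\gamma^kT_{u\gamma}^{-k}$ lies in $N$ by (\ref{eq:uk}), and it is pseudo-Anosov by (c). \qed

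\subsection{Proof of Theorem \ref{thm:dense}}\label{ss:dense}

Fix $\tau\in\TTT_B$ and any $\alpha\in\SSS_B$. Let $g\in N$ be pseudo-Anosov. Then $\beta=g\alpha\ne\alpha$, so $i(\alpha,\beta)>0$. By (\ref{eq:equiv}) and (\ref{eq:uk}), the points $u_k\cdot\tau$ lie in the fiber of $\sigma_f$ through $\tau$. For every curve $\gamma$, formula (\ref{eq:limit}) with $\alpha$ and $\beta$ exchanged gives
\[
k^{-2}\,\ell_{u_k\cdot\tau}(\gamma)=k^{-2}\,\ell_\tau(T_\beta^kT_\alpha^{-k}\gamma)\longrightarrow i(\alpha,\beta)\,\ell_\tau(\beta)\cdot i(\alpha,\gamma).
\]
This says that $u_k\cdot\tau$ converges to $[\alpha]$ in the Thurston compactification. Curves are dense in the Thurston boundary, so the theorem follows. \qed

\head{Remark.}
The exceptional covers must be excluded. For such a cover, $F^*$ maps the one-dimensional cotangent space at $\tau$ to the one at $\sigma_f(\tau)$, with $\|F^*q\|=d\,\|q\|$ and $F_*F^*q=d\,q$. So $F_*$ is an isometry, and $\sigma_f$ is a local isometry for the Teichm\"uller metrics. Both spaces are hyperbolic planes, so $\sigma_f$ is a bijection. By (\ref{eq:equiv}), $\phi_f$ is then injective.

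\end{document}
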